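\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsmath,amsthm,geometry,hyperref}
\hypersetup{colorlinks,linkcolor=blue,citecolor=blue}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title{\bf\Large A mass supercritical problem by the direct method}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract.} {\small
For $N\geq1$ and $m>0$, we consider the problem
\begin{equation*}
  -\Delta u=f(u)-\mu u\quad\text{in}~\R^N,\qquad \|u\|^2_{L^2(\R^N)}=m,\qquad u\in H^1(\R^N),
\end{equation*}
where $\mu\in\R$ is unknown and $f$ is mass supercritical and merely continuous. We give a short proof, in full generality, of the theorem of Jeanjean and Lu on the existence of ground states. We minimize a dilation invariant functional on an $L^2$ ball by taking a single weak limit. The proof needs no Palais-Smale sequence, coercivity estimate, splitting lemma or profile decomposition, and no prior study of the ground state energy $E_m$. It also shows that every ground state has constant sign, and it removes one hypothesis when $N=3,4$. The known properties of $E_m$ are recovered afterwards.
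}

\section{Introduction}\label{sect:introduction}

This note deals with the constrained scalar field equation
\begin{equation*}\tag{$P_m$}\label{P_m}
  \left\{
    \begin{aligned}
      -\Delta u&=f(u)-\mu u\quad\text{in}~\R^N,\\
      \|u\|^2_2&=m,\\
      u&\in H^1(\R^N).
    \end{aligned}
  \right.
\end{equation*}
The dimension $N\geq1$, the mass $m>0$ and the function $f$ are given, $\|\cdot\|_2$ is the norm of $L^2(\R^N)$, and the Lagrange multiplier $\mu\in\R$ is one of the unknowns. The solutions describe standing waves of prescribed mass for nonlinear Schr\"odinger equations. With $F(t):=\int_0^tf(\tau)d\tau$, they are the critical points of
\begin{equation*}
  I(u):=\frac12\|\nabla u\|_2^2-\int_{\R^N}F(u)dx\qquad\text{on}\qquad S_m:=\big\{u\in H^1(\R^N)~|~\|u\|_2^2=m\big\}.
\end{equation*}
A \emph{ground state} is a solution whose energy $I$ is the least among all solutions of \eqref{P_m}. In the mass supercritical case $\inf_{S_m}I=-\infty$, and one usually works on the Pohozaev manifold
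\begin{equation*}
  \mathcal{P}_m:=\Big\{u\in S_m~\Big|~P(u):=\|\nabla u\|_2^2-\frac N2\int_{\R^N}\widetilde F(u)dx=0\Big\},\qquad \widetilde F(t):=f(t)t-2F(t),
\end{equation*}
which contains every solution.

The subject goes back to Jeanjean \cite{Je97}, who obtained ground states for odd $f$ under Ambrosetti-Rabinowitz type inequalities and a differential inequality for $\widetilde F\in C^1$; see also Bartsch and Soave \cite{BS17}. Jeanjean and Lu \cite{JL20} removed the oddness and the differentiability and weakened the growth conditions. At about the same time, Bieganowski and Mederski \cite{BM21} found a simpler method, which consists in minimizing $I$ under the constraints $P(u)=0$ and $0<\|u\|_2^2\leq m$. It allows mass critical growth at the origin, but it requires $N\geq3$ and $\widetilde F\in C^1$, so it does not give the whole theorem of \cite{JL20}. Minimization on Pohozaev manifolds is also used in \cite{CT20,LC22} for nonautonomous and Sobolev critical problems. When $f$ behaves like a power at zero and at infinity, positive solutions are obtained by other methods in \cite{CGT26,JZZ24}.

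Our purpose is to prove the ground state theorem of \cite{JL20} with textbook tools only. We keep the hypotheses of that paper and their labels.
\begin{itemize}
  \item[$(f0)$] $f\in C(\R,\R)$.
  \item[$(f1)$] $f(t)=o(|t|^{1+4/N})$ as $t\to0$.
  \item[$(f2)$] As $|t|\to\infty$, $f(t)=o(|t|^{\frac{N+2}{N-2}})$ if $N\geq3$, and $f(t)=o(e^{\gamma t^2})$ for every $\gamma>0$ if $N=2$.
  \item[$(f3)$] $F(t)/|t|^{2+4/N}\to+\infty$ as $|t|\to\infty$.
  \item[$(f4)$] $g(t):=\widetilde F(t)/|t|^{2+4/N}$ decreases strictly for $t<0$ and increases strictly for $t>0$.
  \item[$(f5)$] If $N\geq3$, then $f(t)t<\frac{2N}{N-2}F(t)$ whenever $t\neq0$.
  \item[$(f6)$] If $N\geq3$, then $f(t)t/|t|^{\frac{2N}{N-2}}\to+\infty$ as $t\to0$.
\end{itemize}

\begin{theorem}\label{theorem:groundstate}
  Suppose that $N\geq1$ and that $(f0)-(f4)$ hold. If $N\geq5$, suppose also $(f5)$. Then the following is true for every $m>0$.
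  \begin{itemize}
    \item[$(i)$] Problem \eqref{P_m} has a ground state $u$ such that $|u|$ is a nonincreasing function of $|x|$. If $f$ is odd, $u$ can be taken positive.
    \item[$(ii)$] Every ground state has a positive Lagrange multiplier, and is either positive or negative on the whole of $\R^N$.
  \end{itemize}
\end{theorem}

\begin{remark}
  This contains \cite[Theorem 1.1]{JL20}. Under $(f0)-(f4)$, that theorem gives a ground state if $(f5)$ holds, a positive ground state if $f$ is odd and $(f5)$ holds for $N\geq5$, and in both cases $\mu>0$ for all ground states. Here neither $(f5)$ nor oddness is needed when $N=3,4$, and the assertions on constant sign and symmetry hold without oddness.
\end{remark}

We now describe the proof. Let $(s\star u)(x):=e^{Ns/2}u(e^sx)$ be the mass preserving dilation, let $B_m:=\{u\in H^1(\R^N)~|~\|u\|_2^2\leq m\}$, and set
\begin{equation}\label{eq:J}
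  J(u):=\sup_{s\in\R}I(s\star u),\qquad c_m:=\inf_{u\in B_m\setminus\{0\}}J(u).
\end{equation}
Since $J(s\star u)=J(u)$, we are free to choose the scale of a minimizing sequence $\{v_n\}$. The customary choice is $P(v_n)=0$. One must then show that the sequence is bounded, that it does not vanish, and that the constraint survives in the limit. We choose instead
\begin{equation*}
  \|\nabla v_n\|_2=1.
\end{equation*}
The sequence is now bounded by construction, and it can be taken symmetric even if $f$ is not odd. Its weak limit $v$ then satisfies
\begin{equation}\label{eq:key}
  I(s\star v)\leq\frac12e^{2s}-\int_{\R^N}F(s\star v)dx\leq c_m\qquad\text{for all}~s\in\R.
\end{equation}
The second inequality excludes $v=0$, and the two together say that $v$ is a minimizer. A one-sided variation shows that a dilation of $v$ solves the equation with $\mu\geq0$, and that $\mu=0$ if some mass has been lost. Finally, a short computation rules out $\mu=0$.

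The energy $E_m:=\inf_{\mathcal{P}_m}I$ plays no part in this argument. Its properties, established in \cite[Theorem 1.2]{JL20}, follow quickly from the same lemmas, again without oddness when $N=3,4$.

\begin{theorem}\label{theorem:Em}
  Suppose that $N\geq1$ and that $(f0)-(f4)$ hold. Then $E_m$ is a continuous, nonincreasing and positive function of $m>0$, which tends to $+\infty$ as $m\to0^+$. In addition,
  \begin{itemize}
    \item[$(i)$] it decreases strictly if $N\leq4$ or $(f5)$ holds,
    \item[$(ii)$] it tends to $0$ as $m\to\infty$ if $N\leq2$ or $(f6)$ holds.
  \end{itemize}
\end{theorem}

\begin{remark}
  The existence proof in \cite{JL20} establishes lower bounds and coercivity on $\mathcal{P}_m$ and the monotonicity of $E_m$. It then builds a Palais-Smale sequence in $\mathcal{P}_m$ from Ghoussoub's minimax principle, and analyses it by iterating Lions' lemma and a Brezis-Lieb splitting. The proof in \cite{BM21} avoids Palais-Smale sequences. It still needs the lower bounds and the coercivity, followed by a possibly infinite profile decomposition, a strict energy inequality that places the minimizer on $S_m$, and the elimination of a second Lagrange multiplier. None of these steps occurs in our proof of Theorem \ref{theorem:groundstate}.
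\end{remark}

\begin{remark}
  Several ingredients are borrowed, although we prove them all below.
  \begin{itemize}
    \item[$(i)$] The functional $J$ is used in \cite{BS19,JL20}, and Lemma \ref{lemma:fiber} is essentially \cite[Lemma 2.4]{JL20}. The comparison by which we differentiate $J$ in Lemma \ref{lemma:equation} is one half of an argument of Szulkin and Weth \cite[Proposition 2.9]{SW09}, adapted to $J$ in \cite[Lemma 4.2]{JL20}.
    \item[$(ii)$] Replacing $S_m$ by $B_m$ is the idea of \cite{BM21}. That symmetrization does not increase $J$ is used in \cite{HLZZ21} for odd nonlinearities with $\widetilde F\in C^1$, and in \cite[Lemma 5.1]{JZZ23}, together with the ball, for systems with power nonlinearities. Both papers then work with Palais-Smale sequences.
    \item[$(iii)$] Normalizing a minimizing sequence by scale invariance is Weinstein's device \cite{We83} for the Gagliardo-Nirenberg quotient. The case $v=0$ of \eqref{eq:key} appears in the proof of coercivity in \cite[Lemma 2.5]{JL20}.
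    \item[$(iv)$] Lemma \ref{lemma:sign} adapts a familiar argument for Nehari manifolds, and Lemma \ref{lemma:compact} is a form of Strauss' compactness lemma \cite{St77}. Excluding $\mu=0$ in low dimensions by a Liouville property follows \cite[Lemma A.2]{Ik14} and \cite{JL20}; we use the standard test function proof.
  \end{itemize}
  What we add is the observation that \eqref{eq:key} already produces a minimizer, and that Lemma \ref{lemma:sign} makes this argument available for nonlinearities that are not odd.
\end{remark}

Section \ref{sect:preliminaries} contains three elementary lemmas. Theorem \ref{theorem:groundstate} is proved in Section \ref{sect:groundstate} and Theorem \ref{theorem:Em} in Section \ref{sect:Em}. Section \ref{sect:final} comments on the limits of the method.

\section{Preliminary results}\label{sect:preliminaries}

From now on $N\geq1$ and $(f0)-(f4)$ are in force, and we write $H^1:=H^1(\R^N)$. Besides the Sobolev and Trudinger inequalities and the strong maximum principle, we use three classical facts.
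\begin{itemize}
  \item[(A)] $I\in C^1(H^1,\R)$, with $dI(u)[\varphi]=\int_{\R^N}(\nabla u\cdot\nabla\varphi-f(u)\varphi)dx$, and the map $(s,u)\mapsto s\star u$ is continuous from $\R\times H^1$ to $H^1$. In particular $P(u)=\|\nabla u\|_2^2+\frac N2\big(dI(u)[u]-2I(u)\big)$ is continuous.
  \item[(B)] If $u\in H^1$ is a weak solution of $-\Delta u+\mu u=f(u)$ for some $\mu\in\R$, then $u\in C^1(\R^N)$ and $P(u)=0$. This is elliptic regularity and the Pohozaev identity, combined with the equation tested against $u$; see \cite{BL83} and \cite[Appendix B]{Wi96}.
  \item[(C)] The Schwarz symmetrization $u^*$ of a nonnegative $u\in H^1$ is a nonincreasing function of $|x|$, is equimeasurable with $u$, and satisfies $\|\nabla u^*\|_2\leq\|\nabla u\|_2$; see \cite[Section 3.3 and Lemma 7.17]{LL01}. For $u\leq0$ we put $u^*:=-(-u)^*$.
\end{itemize}

Set $g(0):=0$ and fix $t\neq0$. By $(f1)$, both $g(\lambda t)$ and $\lambda^{-2}F(\lambda t)$ tend to $0$ as $\lambda\to0^+$. The first is strictly increasing in $\lambda>0$ by $(f4)$, and hence positive. The second is then strictly increasing too, because
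\begin{equation}\label{eq:derivative}
  \frac{d}{d\lambda}\big[\lambda^{-2}F(\lambda t)\big]=\lambda^{-3}\widetilde F(\lambda t)>0.
\end{equation}
In particular,
\begin{equation}\label{eq:signs}
  f(t)t>2F(t)>0\qquad\text{for}~t\neq0.
\end{equation}

\begin{lemma}\label{lemma:fiber}
  For each $u\in H^1\setminus\{0\}$ there is a number $s(u)\in\R$ with the following properties.
  \begin{itemize}
    \item[$(i)$] $P(s\star u)$ is positive for $s<s(u)$, zero for $s=s(u)$, and negative for $s>s(u)$.
    \item[$(ii)$] $I(s\star u)>0$ for $s\leq s(u)$, and $J(u)=I(s(u)\star u)$. In particular, $J(u)=I(u)$ if $P(u)=0$.
    \item[$(iii)$] $s(u)$ and $J(u)$ depend continuously on $u\in H^1\setminus\{0\}$.
  \end{itemize}
\end{lemma}
\begin{proof}
We have
\begin{align}
  I(s\star u)&=\frac12e^{2s}\|\nabla u\|_2^2-\int_{\R^N}e^{-Ns}F(e^{Ns/2}u)dx,\label{eq:fiber}\\
  \frac{d}{ds}I(s\star u)=P(s\star u)&=e^{2s}\Big[\|\nabla u\|_2^2-\frac N2\int_{\R^N}g(e^{Ns/2}u)|u|^{2+\frac4N}dx\Big].\nonumber
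\end{align}
The bracket is continuous and strictly decreasing in $s$. As $s\to-\infty$, both integrands decrease to zero, so $I(s\star u)\to0$ and the bracket tends to $\|\nabla u\|_2^2>0$. As $s\to+\infty$, we have $e^{-2s}I(s\star u)\to-\infty$ by $(f3)$, \eqref{eq:signs} and Fatou's lemma, so the bracket takes negative values. It therefore has exactly one zero $s(u)$, and $(i)$ and $(ii)$ follow. Finally, $a<s(u)<b$ is equivalent to $P(a\star u)>0>P(b\star u)$, which is an open condition on $u$. This gives $(iii)$.
\end{proof}

The next lemma takes the place of oddness. We write $u^+:=\max\{u,0\}$ and $u^-:=\min\{u,0\}$.

\begin{lemma}\label{lemma:sign}
  If $u\in H^1$ changes sign, then $J(u)>\min\{J(u^+),J(u^-)\}$.
\end{lemma}
\begin{proof}
Write $\{u^+,u^-\}=\{v,w\}$ with $s(v)\leq s(w)$. By Lemma \ref{lemma:fiber} $(ii)$,
\begin{equation*}
  J(u)\geq I(s(v)\star u)=I(s(v)\star v)+I(s(v)\star w)>J(v).\qedhere
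\end{equation*}
\end{proof}

\begin{lemma}\label{lemma:compact}
  Let $\{v_n\}$ be bounded in $H^1$, with each $|v_n|$ a nonincreasing function of $|x|$. If $v_n\to v$ almost everywhere, then $\int_{\R^N}F(v_n)dx\to\int_{\R^N}F(v)dx$.
\end{lemma}
\begin{proof}
Monotonicity and the $L^2$ bound give $|v_n(x)|\leq C|x|^{-N/2}$. By $(f0)$ and $(f1)$, it follows that $|F(v_n(x))|\leq C'|x|^{-N-2}$ for $|x|\geq1$, and dominated convergence applies in this region.

On the unit ball we apply Vitali's theorem, for which $\{F(v_n)\}$ must be uniformly integrable. If $N=1$, this sequence is bounded in $L^\infty$. If $N\geq2$, then $\int_{|x|<1}Q(v_n)dx$ is bounded, where $Q(t):=|t|^{2N/(N-2)}$ for $N\geq3$ (Sobolev) and $Q(t):=e^{\gamma t^2}$ with $\gamma>0$ small for $N=2$ (Trudinger \cite{Tr67}). Since $F(t)/Q(t)\to0$ as $|t|\to\infty$ by $(f2)$, uniform integrability follows.
\end{proof}

\section{Ground states}\label{sect:groundstate}

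We begin with the main step. Applied to a minimizing sequence, it shows that the infimum $c_m\geq0$ in \eqref{eq:J} is attained.

\begin{lemma}\label{lemma:limit}
  Let $m,c\in[0,\infty)$, and let $\{u_n\}\subset H^1\setminus\{0\}$ satisfy
  \begin{equation*}
    \limsup_{n\to\infty}\|u_n\|_2^2\leq m\qquad\text{and}\qquad\limsup_{n\to\infty}J(u_n)\leq c.
  \end{equation*}
  Then there is $v\in H^1\setminus\{0\}$ such that $\|v\|_2^2\leq m$, $J(v)\leq c$, and $|v|$ is a nonincreasing function of $|x|$.
\end{lemma}
\begin{proof}
We modify $u_n$ three times, without increasing its mass or the value of $J$. First, by Lemma \ref{lemma:sign}, we may suppose that $u_n$ does not change sign. Next we pass to $u_n^*$, since (C) and \eqref{eq:fiber} give $I(s\star u_n^*)\leq I(s\star u_n)$ for every $s$. Finally we set $v_n:=s_n\star u_n^*$, with $s_n$ chosen so that $\|\nabla v_n\|_2=1$.

Along a subsequence, $v_n\to v$ weakly in $H^1$ and almost everywhere. Thus $\|v\|_2^2\leq m$, $\|\nabla v\|_2\leq1$, and $|v|$ is a nonincreasing function of $|x|$. For each fixed $s\in\R$, Lemma \ref{lemma:compact} applied to $\{s\star v_n\}$ yields
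\begin{equation*}
  I(s\star v)\leq\frac12e^{2s}-\int_{\R^N}F(s\star v)dx=\lim_{n\to\infty}I(s\star v_n)\leq\limsup_{n\to\infty}J(v_n)\leq c.
\end{equation*}
If $v$ were zero, we would have $e^{2s}\leq2c$ for all $s$. Hence $v\neq0$, and taking the supremum over $s$ gives $J(v)\leq c$.
\end{proof}

\begin{lemma}\label{lemma:equation}
  Let $u\in B_m\setminus\{0\}$ satisfy $J(u)=c_m$ and $P(u)=0$. Then
  \begin{itemize}
    \item[$(i)$] $-\Delta u+\mu u=f(u)$ for some $\mu\geq0$, and $\mu=0$ if $\|u\|_2^2<m$,
    \item[$(ii)$] either $u>0$ in $\R^N$ or $u<0$ in $\R^N$,
    \item[$(iii)$] if $N\leq4$ or $(f5)$ holds, then $\mu>0$, and consequently $u\in S_m$.
  \end{itemize}
\end{lemma}
\begin{proof}
$(i)$ Call $\varphi\in H^1$ admissible if $u_t:=u+t\varphi\in B_m$ for all small $t>0$. For such $\varphi$ and $t$, put $s_t:=s(u_t)$. By minimality, the definition of $J$ and the mean value theorem,
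\begin{equation*}
  0\leq J(u_t)-J(u)\leq I(s_t\star u_t)-I(s_t\star u)=t\,dI(s_t\star u_\theta)[s_t\star\varphi]
\end{equation*}
for some $\theta\in(0,t)$. Divide by $t$ and let $t\to0^+$. Since $s_t\to s(u)=0$ by Lemma \ref{lemma:fiber}, we obtain
\begin{equation*}
  dI(u)[\varphi]\geq0\qquad\text{for every admissible}~\varphi.
\end{equation*}
Every $\varphi$ with $\int_{\R^N}u\varphi\,dx<0$ is admissible. If $\psi\in H^1$ and $\int_{\R^N}u\psi\,dx=0$, we may thus take $\varphi=\pm\psi-\varepsilon u$ and let $\varepsilon\to0^+$ to get $dI(u)[\psi]=0$. Hence there is $\mu\in\R$ such that
\begin{equation*}
  dI(u)[\varphi]=-\mu\int_{\R^N}u\varphi\,dx\qquad\text{for all}~\varphi\in H^1.
\end{equation*}
The choice $\varphi=-u$ gives $\mu\geq0$. If $\|u\|_2^2<m$, then $\varphi=u$ is admissible as well, and so $\mu=0$.

$(ii)$ Since $u^\pm\in B_m$, Lemma \ref{lemma:sign} shows that $u$ does not change sign. By \eqref{eq:signs}, $f(u)$ has the sign of $u$, and therefore
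\begin{equation}\label{eq:modulus}
  -\Delta|u|+\mu|u|=|f(u)|\geq0.
\end{equation}
As $u$ is continuous by (B), the strong maximum principle \cite[Theorem 8.19]{GT01} gives $|u|>0$ in $\R^N$.

$(iii)$ Suppose first that $N\geq5$ and $(f5)$ holds. Testing the equation against $u$ and using $P(u)=0$, we find
\begin{equation*}
  \mu\|u\|_2^2=\int_{\R^N}f(u)u\,dx-\|\nabla u\|_2^2=\int_{\R^N}\Big(NF(u)-\frac{N-2}{2}f(u)u\Big)dx>0.
\end{equation*}
Now let $N\leq4$ and suppose that $\mu=0$. Take $\chi\in C_0^\infty(\R^N)$ with $\chi\geq0$ and $\chi=1$ on the unit ball. Testing \eqref{eq:modulus} against $\chi(\cdot/R)$ and using the Cauchy-Schwarz inequality, we get
\begin{equation*}
  \int_{|x|<R}|f(u)|dx\leq-\frac1{R^2}\int_{|x|>R}|u|\,(\Delta\chi)\Big(\frac xR\Big)dx
  \leq R^{\frac{N-4}{2}}\|\Delta\chi\|_2\Big(\int_{|x|>R}u^2dx\Big)^{\frac12}.
\end{equation*}
The right-hand side tends to $0$ as $R\to\infty$. Thus $f(u)\equiv0$, which contradicts \eqref{eq:signs}.
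\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:groundstate}]
By Lemma \ref{lemma:limit}, $c_m$ is attained at some $v$ such that $|v|$ is a nonincreasing function of $|x|$. Put $u:=s(v)\star v$, so that $P(u)=0$ and $I(u)=J(u)=c_m$. By Lemma \ref{lemma:equation}, $u$ solves \eqref{P_m}. Any solution $w$ of \eqref{P_m} satisfies $P(w)=0$ by (B), and therefore
\begin{equation*}
  I(w)=J(w)\geq c_m=I(u).
\end{equation*}
Hence $u$ is a ground state. Moreover, every ground state $w$ satisfies $J(w)=c_m$ and $P(w)=0$, so Lemma \ref{lemma:equation} applies to it and gives Item $(ii)$. If $f$ is odd, then $-u$ is a ground state too, and one of $\pm u$ is positive.
\end{proof}

\section{The ground state energy as a function of the mass}\label{sect:Em}

By Lemma \ref{lemma:fiber}, $E_m=\inf_{S_m}J\geq c_m$. We have just seen that equality holds in the setting of Theorem \ref{theorem:groundstate}. In fact $(f0)-(f4)$ are enough.

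\begin{lemma}\label{lemma:ball}
  $E_m=c_m$ for every $m>0$.
\end{lemma}
\begin{proof}
By density and the continuity of $J$, it suffices to prove that $E_m\leq J(u)$ when $u\in C_0^\infty(\R^N)$ and $0<\|u\|_2^2<m$. As in \cite[Lemma 3.2]{JL20}, we add the missing mass far away. Dilating and translating a fixed function, we find $w_n\in C_0^\infty(\R^N)$, with support disjoint from that of $u$, such that $u+w_n\in S_m$ and $\|\nabla w_n\|_2\to0$. Fix $b>s(u)$. Since $\widetilde F\geq0$, for large $n$ we have
\begin{equation*}
  P(b\star(u+w_n))\leq P(b\star u)+e^{2b}\|\nabla w_n\|_2^2<0,
\end{equation*}
that is, $s_n:=s(u+w_n)<b$. Since $F\geq0$, we conclude that
\begin{equation*}
  E_m\leq I(s_n\star u)+I(s_n\star w_n)\leq J(u)+\frac12e^{2b}\|\nabla w_n\|_2^2\to J(u).\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:Em}]
The function $E_m=c_m$ is nonincreasing because $B_m$ grows with $m$. It is positive because $c_m$ is attained and $J>0$ on $H^1\setminus\{0\}$. It is upper semicontinuous because $E_m=\inf_{u\in S_1}J(\sqrt m\,u)$ is an infimum of continuous functions of $m$.

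Suppose that $m_n\to m\in[0,\infty)$ and $E_{m_n}\to c<\infty$. Lemma \ref{lemma:limit}, applied to minimizers for $c_{m_n}$, gives $v\neq0$ with $\|v\|_2^2\leq m$ and $J(v)\leq c$. Thus $m>0$ and $E_m\leq c$. This proves both that $E_m\to+\infty$ as $m\to0^+$ and that $E_m$ is lower semicontinuous.

$(i)$ If $m'<m$ and $E_{m'}=E_m$, a ground state of mass $m'$ satisfies the hypotheses of Lemma \ref{lemma:equation} in $B_m$. It then belongs to $S_m$, which is absurd.

$(ii)$ By Lemma \ref{lemma:ball}, we have to show that $\inf_{H^1\setminus\{0\}}J=0$. Fix $\phi\in C_0^\infty(\R^N)$ with $\|\nabla\phi\|_2=1$. For $\tau>0$, define $R=R(\tau)>0$ and $u_\tau$ by
\begin{equation*}
  R^{-2}=\frac N2\tau^{-2}\int_{\R^N}\widetilde F(\tau\phi)dx,\qquad u_\tau:=\tau\phi(\cdot/R).
\end{equation*}
Then $P(u_\tau)=0$, so $J(u_\tau)=I(u_\tau)\leq\frac12\tau^2R^{N-2}$. By $(f1)$, $R\to\infty$ as $\tau\to0^+$, and this settles the case $N\leq2$. Let $N\geq3$. From \eqref{eq:derivative} and $(f4)$,
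\begin{equation*}
  F(t)=\int_0^1\lambda^{-3}\widetilde F(\lambda t)d\lambda\leq\widetilde F(t)\int_0^1\lambda^{\frac4N-1}d\lambda=\frac N4\widetilde F(t),
\end{equation*}
and hence $f(t)t\leq(1+\frac N2)\widetilde F(t)$. Now $(f6)$ and Fatou's lemma give
\begin{equation*}
  \big(\tau^2R^{N-2}\big)^{-\frac{2}{N-2}}=\frac N2\tau^{-\frac{2N}{N-2}}\int_{\R^N}\widetilde F(\tau\phi)dx\to+\infty\qquad\text{as}~\tau\to0^+,
\end{equation*}
so that $J(u_\tau)\to0$ in this case as well.
\end{proof}

\section{Final remarks}\label{sect:final}

\begin{remark}
  Condition $(f5)$ enters only through Lemma \ref{lemma:equation} $(iii)$. Under $(f0)-(f4)$ alone, our argument gives a solution $u\in B_m\setminus\{0\}$ of $-\Delta u+\mu u=f(u)$, of constant sign, with
  \begin{equation*}
    I(u)=E_m,\qquad\mu\geq0,\qquad\mu\big(m-\|u\|_2^2\big)=0.
  \end{equation*}
  For $N\geq5$, the example in \cite[Remark 7.1]{JL20} has ground states with $\mu=0$, so $(f5)$ cannot simply be dropped from Theorem \ref{theorem:groundstate} $(ii)$. We do not settle the question, raised in the same remark, of existence without $(f5)$ in these dimensions.
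\end{remark}

\begin{remark}
  Our proof relies on minimization and symmetrization, and is specific to ground states. It does not address the further results of \cite{JL20} on infinitely many radial solutions and on nonradial solutions.
\end{remark}

\end{document}
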